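\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\lie{\mathfrak}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\inv{^{-1}}
\newcommand\dd{\mathrm d}
\newcommand\Td{\operatorname{Td}}
\newcommand\inter{\operatorname{int}}
\newcommand\tplus{\lie t^*_+}

\title[Singular reduction and monotone manifolds]{Singular Reduction and
Monotone Symplectic Manifolds of Complexity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
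Let a compact connected Lie group act symplectically on a closed
connected symplectic manifold $M$ with $c_1(M)=[\omega]$, and suppose
that the generic symplectic quotients have dimension at most four. We
prove that $M$ is simply connected and has Todd genus one. This was
known for circle actions in dimension six and for torus actions whose
quotients have dimension at most two. For torus actions with
four-dimensional quotients we also show that all regular quotients are
rational, that the square root of the Duistermaat-Heckman function is
concave, and that the homology of $M$ has no torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed connected symplectic manifold $(M,\omega)$ is \emph{monotone}
if
$$c_1(M)=[\omega]\quad\text{in }H^2(M;\R).$$
The models are the Fano manifolds of algebraic geometry, which are
simply connected and have Todd genus one. Monotone four-manifolds are
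diffeomorphic to del Pezzo surfaces \cite{OO}. In dimension twelve,
however, Fine and Panov \cite{FP1} found among Reznikov's twistor
spaces \cite{Re} monotone manifolds with infinite fundamental group.
This raises the question of how much symmetry forces a monotone
manifold to have the topology of a Fano manifold; see
\cite{FP2,SS,CSS,KSZ}. Symmetry is measured by the \emph{complexity},
which is half the dimension of a generic symplectic quotient. For an
effective action of a $k$-torus on a $2n$-manifold it equals $n-k$.

Two general results are available on the fundamental group and the Todd
genus. Lindsay and Panov \cite{LP} proved that a monotone six-manifold
with a Hamiltonian circle action is simply connected and has Todd genus
one. Sabatini and Sepe \cite{SS} reached the same conclusion in every
dimension for torus actions of complexity one, and pointed out that the
theorem of \cite{LP}, which has complexity two, is confined to dimension
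six. Later work on higher complexity in higher dimensions, such as
\cite{GoLS,KSZ}, assumes that the fixed points are isolated, and then
both conclusions are automatic. To our knowledge the case of complexity
two has remained open, even for a two-torus acting on an eight-manifold.

We settle this case, in all dimensions and for all compact connected
groups. The main results are these:

1. a monotone manifold with an action of complexity at most two is
simply connected and has Todd genus one;

2. for a torus action of complexity two every regular quotient is
resolved by a rational surface, the square root of the
Duistermaat-Heckman function is concave, and $H_*(M;\Z)$ is torsion
free.

\noindent We do not prove that $M$ is diffeomorphic to a Fano manifold.

The method comes from Meinrenken and Sjamaar \cite{MS}. They showed that
$M$ has the same Todd genus as each of its symplectic quotients, and
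that a singular quotient may be traded for a regular one at a nearby
level, its \emph{shift desingularization}. We are thus free to compute
at whichever level suits us. The arguments of \cite{LP,SS} are aimed at
the vertices of the moment polytope. We go instead to one distinguished
interior point $\kappa$, where monotonicity descends to the quotient.

The difficulty is that $\kappa$ cannot be moved, and the quotient there
is in general singular. Its shift desingularization $X$ is an orbifold,
but need not be monotone. What survives the shift is that $c_1(X)$ is a
limit of symplectic classes and has positive volume. We show that in
dimension four this is enough. We resolve $X$ by local symplectic cuts,
of the kind used in \cite{MS}, keeping track of the Chern class and the
symplectic class. The resolution is rational or ruled by a theorem of
Liu and Ohta-Ono, and a computation with its intersection form excludes
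a base of positive genus. No classification of fixed-point data is
involved, so that for $\dim M=6$ we obtain a short new proof of the
result of Lindsay and Panov quoted above.

Section \ref{section:results} states the results. Section
\ref{section:level} locates the point $\kappa$ and studies the shift
desingularization, in any complexity. Section \ref{section:resolution}
constructs the resolution, and Section \ref{section:four} proves that it
is rational. The theorems on $M$ are deduced in Section
\ref{section:general}. Appendix \ref{section:notation} lists the
notation.

\section{Statement of results}\label{section:results}

Section \ref{subsection:preliminaries} fixes conventions and quotes the
facts we need on Hamiltonian actions. The main theorems are in Section
\ref{subsection:main}, and the two results on which they rest are in
Section \ref{subsection:ingredients}.

\subsection{Preliminaries}\label{subsection:preliminaries}

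Let $G$ be a compact connected Lie group with maximal torus $T$, closed
Weyl chamber $\tplus$ and set of positive roots $R^+$. A weight $\alpha$
corresponds to the character $\exp\xi\mapsto e^{2\pi
i\langle\alpha,\xi\rangle}$, and moment maps satisfy
$\dd\langle\Phi,\xi\rangle=\iota(\xi_M)\omega$. Cohomology has real
coefficients unless we say otherwise. Fundamental groups of quotients
and orbifolds are those of the underlying topological spaces.

From now on $(M,\omega)$ is monotone and $G$ acts on it symplectically.
Such an action has a preferred moment map. Choose an invariant
compatible almost complex structure and let $L=\det_\C TM$. Since
$c_1(L)=[\omega]$, the unit circle bundle of $L$, viewed as a principal
$\R/\Z$-bundle, has a connection form $\theta$ with $\dd\theta=-\omega$.
By averaging we make $\theta$ invariant. Then
\begin{equation}\label{equation:kostant}
\langle\Phi,\xi\rangle=\theta(\xi_L)
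\end{equation}
defines an equivariant moment map $\Phi\colon M\to\lie g^*$. We always
use this one. The set $\Delta=\Phi(M)\cap\tplus$ is a convex polytope,
with relative interior $\inter\Delta$, and the fibres of $\Phi$ are
connected \cite{Ki2,LMTW}. The symplectic quotient at $\mu\in\Delta$ is
$M_\mu=\Phi\inv(\mu)/G_\mu$.

Let $\sigma$ be the \emph{principal wall}, the smallest open face of
$\tplus$ whose closure contains $\Delta$. Let $G_\sigma$ be its
centralizer and $R^+_\sigma$ the set of positive roots of $G_\sigma$. By
the principal cross-section theorem (see \cite{LMTW} and
\cite[Section 3.2]{MS}),
$$N=\Phi\inv(\sigma)$$
is a connected $G_\sigma$-invariant symplectic submanifold on which
$[G_\sigma,G_\sigma]$ acts trivially, and $G\times^{G_\sigma}N$ embeds in
$M$ as a dense open set. Let $A$ be the quotient of $T$ that acts
effectively on $N$.

\begin{definition}
The \emph{complexity} of the action is $c=\frac12\dim N-\dim A$. The
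\emph{anticanonical level} is
$$\kappa=\sum_{\alpha\in R^+\setminus R^+_\sigma}\alpha .$$
\end{definition}

The generic quotients $M_\mu$ have dimension $2c$. If $G$ is a torus
acting effectively, then $N=M$, $A=G$ and $\kappa=0$.

The \emph{Todd genus} $\Td(X)$ of a closed symplectic orbifold $X$ is
the index of its Dolbeault-Dirac operator with trivial coefficients. For
a singular quotient it is defined in \cite{MS} by means of a partial
desingularization. The following invariance theorem holds for all
compact connected Hamiltonian $G$-manifolds.

\begin{theorem}\label{theorem:invariance}
For every $\mu\in\Delta$,
\begin{enumerate}
\item $\Td(M_\mu)=\Td(M)$ \textup{(Meinrenken and Sjamaar
\cite[Theorem 2.7]{MS})};
\item $\pi_1(M_\mu)\cong\pi_1(M)$ \textup{(Li \cite{Li})}.
\end{enumerate}
\end{theorem}

\subsection{Complexity two}\label{subsection:main}

\begin{theorem}\label{theorem:main}
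Let a compact connected Lie group act symplectically on a monotone
manifold $M$ with complexity at most two. Then $M$ is simply connected
and $\Td(M)=1$. The same is true of $M_\mu$ for every $\mu\in\Delta$.
\end{theorem}

Some bound on the complexity is necessary: the product of a
twelve-dimensional example of \cite{FP1} with a toric Fano manifold has
complexity six and infinite fundamental group. By the same product
construction, the statement in complexity three would imply that all
monotone six-manifolds are simply connected, which is a well-known open
question.

The theorem can be applied without knowledge of the moment map. Recall
that the \emph{cohomogeneity} of an action is the codimension of a
principal orbit.

\begin{corollary}\label{corollary:cohomogeneity}
Suppose that the action has cohomogeneity at most six. Then either $M$
is simply connected with Todd genus one, or $M$ is the symplectic
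product of a coadjoint orbit and a monotone six-manifold. This applies
to every effective symplectic action of a compact connected group of
dimension at least two on a monotone eight-manifold.
\end{corollary}

Both statements are proved in Section \ref{subsection:proofmain}. For
tori we can say more. A closed four-manifold is \emph{rational} if it is
diffeomorphic to $S^2\times S^2$ or to $\C P^2$ blown up at $k\ge0$
points. By a \emph{resolution} of a four-dimensional quotient we mean
one of the symplectic manifolds of Proposition
\ref{proposition:resolution}. A manifold is its own resolution.

\begin{theorem}\label{theorem:torus}
Let a torus $T$ of dimension $n-2\ge1$ act effectively and
symplectically on a monotone manifold $M$ of dimension $2n$.
\begin{enumerate}
\item\label{part:concave}
The square root of the Duistermaat-Heckman function
$\mu\mapsto\operatorname{vol}M_\mu$ is concave on $\inter\Delta$.
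\item\label{part:rational}
For every regular value $\mu\in\Delta$ the quotient $M_\mu$ has a
rational resolution.
\item\label{part:fixed}
Every component of $M^T$ is a point, a surface or a rational
four-manifold.
\item\label{part:torsion}
$H_*(M;\Z)$ is torsion free.
\end{enumerate}
\end{theorem}

See Section \ref{subsection:prooftorus} for the proof. Without
monotonicity the Duistermaat-Heckman function need not even be
log-concave in complexity two \cite{Ka}.

\subsection{Shift desingularizations}\label{subsection:ingredients}

We call an orbifold \emph{toral} if it is of the form $Z/A$, where $Z$
is a closed connected manifold and $A$ is a torus acting effectively
with finite stabilizers. The next theorem has no hypothesis on the
complexity $c$. It is proved in Section \ref{section:level}.

\begin{theorem}\label{theorem:level}
The point $\kappa$ lies in $\inter\Delta$. There is a vector
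$\nu\in\lie a^*$ such that $\kappa+t\nu$ is a regular value of
$\Phi|_N\colon N\to\kappa+\lie a^*$ for $0<t\le1$. The quotients
$M_{\kappa+t\nu}$ can be identified with one toral orbifold $X$ carrying
a smooth family of symplectic forms $\omega_t$, and
\begin{equation}\label{equation:limit}
\lim_{t\to0}[\omega_t]=c_1(X),\qquad\int_Xc_1(X)^c>0.
\end{equation}
\end{theorem}

That monotonicity descends to a regular quotient at the appropriate
level goes back to Futaki \cite{Fut} in the K\"ahler case. The point
$\kappa$ also occurs in the formula of \cite[Theorem 2.14]{MS} for the
index of $L\inv$. That formula yields $\kappa\in\inter\Delta$ when
$\Td(M)\ne0$, but we cannot assume this.

\begin{theorem}\label{theorem:orbifold}
Let $X$ be a four-dimensional toral orbifold with a smooth family of
symplectic forms $\omega_t$, $0<t\le1$. Suppose that
$[\omega_t]\to c_1(X)$ as $t\to0$ and that $c_1(X)^2>0$. Then
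$(X,\omega_t)$ has a rational resolution for small $t$. Moreover $X$ is
simply connected and $\Td(X)=1$.
\end{theorem}

Section \ref{section:four} is devoted to the proof. Both hypotheses are
needed.

\begin{example}
On $T^2\times S^2$ the class $c_1$ is a limit of symplectic classes, but
its square is zero. Next take a ruled surface over an elliptic curve,
with fibre $F$ and a section $C$ of square $-d<0$, and give $C$ the
structure group $\Z/2\Z$. This is a toral K\"ahler orbifold with
$c_1=\frac32C+dF$. Thus $c_1^2=\frac34d>0$ and $c_1\cdot[\omega]>0$ for
every K\"ahler form, although $b_1=2$. Here $c_1\cdot C<0$, so $c_1$ is
not a limit of K\"ahler classes.
\end{example}

\section{The anticanonical level}\label{section:level}

We first transfer the monotonicity condition to the cross-section $N$.
We then read off the position of $\kappa$ from the local normal form,
and finally shift to a nearby regular value.

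\subsection{The cross-section}

Put $\Psi=\Phi|_N-\kappa$.

\begin{lemma}\label{lemma:connection}
The unit circle bundle of $\det TN$ has a $T$-invariant connection form
$\theta_N$ with $\dd\theta_N=-\omega|_N$ and
$\theta_N(\xi_{\det TN})=\langle\Psi,\xi\rangle$ for $\xi\in\lie t$. The
map $\Psi$ takes values in $\lie a^*\subset\lie t^*$, and the affine span
of $\Delta$ is $\kappa+\lie a^*$.
\end{lemma}

\begin{proof}
The map $(y,\xi)\mapsto\xi_M(y)$ identifies the symplectic normal bundle
of $N$ with $N\times\lie m$, where $\lie m$ is the $T$-invariant
complement of $\lie g_\sigma$ in $\lie g$. The form on the fibre over $y$
is that of the coadjoint orbit at $\Phi(y)\in\sigma$. With our
conventions the tangent weights of this orbit at its dominant point are
the roots in $R^+\setminus R^+_\sigma$. Hence
$L|_N\cong\det TN\otimes\C_\kappa$ equivariantly, where $\C_\kappa$ is
the product bundle of weight $\kappa$. The first assertion now follows
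from \eqref{equation:kostant}.

The kernel of $T\to A$ acts trivially on $\det TN$, so $\Psi$
annihilates its Lie algebra. Since $A$ acts effectively, $\Psi\colon
N\to\lie a^*$ is a submersion somewhere. As $\Phi(N)=\Delta\cap\sigma$
is dense in $\Delta$, the last assertion follows.
\end{proof}

Let $y\in N$. By the local normal form theorem (see
\cite[Section 3.1]{MS}) a neighbourhood of the orbit $Ay$ is isomorphic
to a neighbourhood of the zero section in
$A\times^{A_y}(\lie a_y^0\times\C^m)$, with
\begin{equation}\label{equation:model}
\Psi[a,\eta,z]=\Psi(y)+\eta-\pi\sum_{j=1}^m|z_j|^2\alpha_j .
\end{equation}
Here $\lie a_y^0$ is the annihilator of $\lie a_y$, the
$\alpha_j\in\lie a_y^*$ are the weights on $\C^m$, and we have chosen a
splitting $\lie a^*=\lie a_y^0\oplus\lie a_y^*$. The $\alpha_j$ span
$\lie a_y^*$, because $A$ acts effectively and $N$ is connected. By Lemma
\ref{lemma:connection} the weight of $\lie a_y$ on $\det T_yN$ is
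\begin{equation}\label{equation:sum}
\Psi(y)|_{\lie a_y}=\alpha_1+\dots+\alpha_m .
\end{equation}
For circle actions this is the weight sum formula used in \cite{LP}.

\subsection{The position of $\kappa$}

\begin{lemma}\label{lemma:interior}
The point $\kappa$ lies in $\sigma$ and in $\inter\Delta$. The fibre
$\Psi\inv(0)$ contains a point whose stabilizer in $A$ is finite.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root. The sum of all positive roots pairs to
$2$ with the coroot $\check\alpha$. The sum of the roots in $R^+_\sigma$
pairs to $2$ if $\alpha\in R^+_\sigma$, and to a number $\le0$ otherwise.
Thus $\kappa\in\sigma$.

By Lemma \ref{lemma:connection}, $\kappa$ lies in the affine span of
$\Delta$. We must show that it satisfies the inequality of each facet
strictly.

Suppose first that the facet meets $\sigma$. Write its inequality as
$\langle\mu-\kappa,\xi\rangle\le b$ with $0\ne\xi\in\lie a$, and choose
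$y\in N$ with $\Phi(y)$ on the facet. The function
$\langle\Psi,\xi\rangle$ has a maximum at $y$. So $\xi\in\lie a_y$, and
$\langle\alpha_j,\xi\rangle\ge0$ for all $j$ by \eqref{equation:model}.
These numbers are not all zero, and by \eqref{equation:sum} their sum is
$b$. Hence $b>0$.

Suppose next that the facet does not meet $\sigma$. Being a convex
subset of the boundary of $\sigma$, it lies in the kernel of
$\check\alpha$ for some simple root $\alpha\notin R^+_\sigma$. This
coroot is positive on $\sigma$, and in particular on $\Delta\cap\sigma$.
So the inequality of the facet is
$\langle\mu,\check\alpha\rangle\ge0$, and it is strict at
$\kappa\in\sigma$.

We can therefore pick $y\in\Psi\inv(0)$. By \eqref{equation:sum} the
weights at $y$ add up to zero. For small $\eps>0$ the point
$[1,0,(\eps,\dots,\eps)]$ of the model then lies in $\Psi\inv(0)$ as
well. Its stabilizer has Lie algebra $\bigcap_j\ker\alpha_j=0$.
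\end{proof}

\subsection{Nearby quotients}

Let $\nu\in\Psi(N)$ be a regular value of $\Psi$. The manifold
$Z=\Psi\inv(\nu)=\Phi\inv(\kappa+\nu)$ is closed and connected. An
element of $A$ that fixes $Z$ pointwise also fixes its normal bundle
$Z\times\lie a^*$, and hence all of $N$. Therefore
$X=Z/A=M_{\kappa+\nu}$ is toral. Let $\omega_X$ be its symplectic form.
Choose a connection form $\phi\in\Omega^1(Z;\lie a)$ and put
$e=[\dd\phi]\in H^2(X;\lie a)$.

\begin{lemma}\label{lemma:chern}
$c_1(X)=[\omega_X]+\langle\nu,e\rangle$.
\end{lemma}

\begin{proof}
The bundle $TN|_Z$ is the sum of the pullback of $TX$ and the
equivariantly trivial bundle with fibre $\lie a\otimes\C$. So $\det TX$
is the quotient of $\det TN|_Z$ by $A$. By Lemma \ref{lemma:connection}
the invariant connection form $\theta_N-\langle\nu,\phi\rangle$ vanishes
on the $A$-orbits over $Z$. It thus descends to $\det TX$, and its Chern
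form is $\omega_X+\langle\nu,\dd\phi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:level}]
The first statement is part of Lemma \ref{lemma:interior}. Since
$\kappa\in\sigma$, the map $\Psi$ is proper over a neighbourhood of $0$.
Cover $\Psi\inv(0)$ by finitely many models \eqref{equation:model}
centred on it. One sees that the critical values near $0$ lie in a
finite union of proper linear subspaces of $\lie a^*$. Take a small $\nu$
outside this union. (If $A$ is trivial, take $\nu=0$.) The level sets
$\Psi\inv(t\nu)$, $0<t\le1$, form an equivariantly trivial family, so
their quotients are one toral orbifold $X$ with a smooth family of forms
$\omega_t$. The classes $c_1(X)$ and $e$ do not depend on $t$, and Lemma
\ref{lemma:chern} gives
$$[\omega_t]=c_1(X)-t\langle\nu,e\rangle\longrightarrow c_1(X).$$

Now take a point of $\Psi\inv(0)$ with finite stabilizer $\Gamma$. The
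model there is $A\times^\Gamma(\lie a^*\times\C^c)$, with $\Psi$ the
projection to $\lie a^*$. Hence there is a ball $B\subset\C^c$ such that
$B/\Gamma$ embeds symplectically in $(X,\omega_t)$ for all small $t$. So
$\int_X\omega_t^c$ is bounded away from zero as $t\to0$, and its limit
$\int_Xc_1(X)^c$ is positive.
\end{proof}

\section{Desingularization by cutting}\label{section:resolution}

Symplectic four-orbifolds have been resolved, in various degrees of
generality, by Niederkr\"uger and Pasquotto \cite{NP}, Chen \cite{Ch},
Lindsay and Panov \cite{LP}, and Mart\'\i n-Merch\'an and Rojo
\cite{MR}. Chen also computed the canonical class and used it to
recognize rational or ruled resolutions. We need to control the
symplectic class too, so we give a construction for toral orbifolds. It
uses Lerman's symplectic cuts \cite{Le} with locally defined cutting
data, as in \cite[Sections 3.4 and 5.2]{MS}. We identify an oriented
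surface in a four-manifold with its Poincar\'e dual class.

\begin{proposition}\label{proposition:resolution}
Let $(X,\omega)$ be a four-dimensional toral symplectic orbifold and let
$\delta>0$. There exist a closed connected symplectic four-manifold
$(Y,\Omega)$, a continuous surjection $\beta\colon Y\to X$ with connected
fibres, and closed connected embedded symplectic surfaces
$D_1,\dots,D_r$ in $Y$ with $D_i\cdot D_j\ge0$ for $i\ne j$, such that:
\begin{enumerate}
\item\label{part:cohomology}
$\beta^*$ is an isomorphism on $H^1$ and an isometric embedding on $H^2$,
and the $D_i$ contracted by $\beta$ form a basis of the orthogonal
complement of $\beta^*H^2(X)$;
\item\label{part:chern}
$c_1(Y)=\beta^*c_1(X)+\sum_ia_iD_i$, where $a_i\in\Q$ and $0\le a_i<1$;
\item\label{part:form}
$[\Omega]=\beta^*[\omega]-\sum_i\eps_iD_i$, where $0<\eps_i<\delta$;
\item\label{part:constant}
if $H^2(Y)$ is identified by \eqref{part:cohomology} with the sum of
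$H^2(X)$ and the span of the contracted $D_i$, then the intersection
form, the classes $D_i$ and the numbers $a_i$ are independent of $\delta$
and do not change when $\omega$ moves along a path of symplectic forms.
\end{enumerate}
\end{proposition}

The proof fills the rest of this section.

\subsection{Cutting data}

Write $X=Z/A$. The structure group $\Gamma_p$ of a point $p$ is abelian
and acts faithfully. So $p$ has a Darboux chart modelled on a ball in
$\C^2/\Gamma_p$, with $\Gamma_p$ a subgroup of the diagonal torus
$\R^2/\Z^2$. Call $p$ a \emph{corner} if $\Gamma_p$ fixes no nonzero
vector. There are finitely many corners. We fix disjoint charts around
them.

The other singular points lie on finitely many closed connected
symplectic two-dimensional suborbifolds $B_1,\dots,B_s$. These are the
images of the components of codimension two of the sets $Z^\Gamma$, for
nontrivial finite subgroups $\Gamma$ of $A$. Away from the corners the
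structure group along $B_i$ is cyclic of order $m_i\ge2$. The $B_i$ meet
only at corners, and in the chart at a corner $p\in B_i$ the surface
$B_i$ is one of the two coordinate axes.

Let $p$ be a corner and let $\Lambda_p\subset\R^2$ be the preimage of
$\Gamma_p$. The torus $\R^2/\Lambda_p$ acts effectively on the chart,
with moment map $-x$, where $x=(\pi|z_1|^2,\pi|z_2|^2)$. Take the convex
hull of the nonzero points of $\Lambda_p$ in the closed first quadrant,
and let
$$v_0=(1/m',0),\quad v_1,\ \dots,\ v_l,\quad v_{l+1}=(0,1/m'')$$
be the successive lattice points on its bounded edges. Here $l\ge0$, and
$m'$, $m''$ are the orders of the subgroups of $\Gamma_p$ that fix the
axes $z_1=0$, $z_2=0$ pointwise. It is classical
\cite[Section 2.6]{Fu} that $v_j,v_{j+1}$ is a basis of $\Lambda_p$ and
that $v_{j-1}+v_{j+1}=b_jv_j$ with integers $b_j\ge2$. By convexity all
the $v_j$ lie in the triangle with vertices $0$, $v_0$, $v_{l+1}$. Writing
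$|v|$ for the sum of the two coordinates of $v$, we conclude that
\begin{equation}\label{equation:discrepancy}
0<|v_j|\le1 .
\end{equation}

We next extend the functions $\langle x,v_0\rangle$ and $\langle
x,v_{l+1}\rangle$ along the $B_i$. Choose a compatible metric on $X$ that
is Euclidean near the corners, and a unitary connection on the normal
orbibundle of $B_i$ that is the trivial one near the corners. The
exponential map identifies a neighbourhood of the zero section with a
neighbourhood of $B_i$. The minimal coupling form agrees with $\omega$ at
the points of $B_i$, and also on whole neighbourhoods of the corners.
Apply Moser's argument to these two forms, using the primitive given by
fibrewise radial retraction. This primitive vanishes near the corners.
We obtain a symplectic tubular neighbourhood of $B_i$ that agrees with
the corner charts, once these have been shrunk. On it put
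$$h_i=\pi\lVert w\rVert^2/m_i,$$
where $w$ is the normal vector. Then $-h_i$ generates a circle action
that fixes $B_i$ and, away from the corner charts, is free off $B_i$. In
the chart at a corner on $B_i$ the function $h_i$ equals $\langle
x,v_0\rangle$ or $\langle x,v_{l+1}\rangle$.

\subsection{The resolution}

For each corner $p$ put $\lambda_0=1$ if $m'>1$ and $\lambda_0=0$ if
$m'=1$. Define $\lambda_{l+1}$ in the same way from $m''$. Choose
$\lambda_1,\dots,\lambda_l>0$ so that
$$\mathcal P_p=\{\,x:\langle x,v_j\rangle\ge\lambda_j
\text{ for }0\le j\le l+1\,\}$$
has $l+2$ edges. To do so, take any polygon with these inward normals and
translate it. The polygon $\mathcal P_p$ satisfies Delzant's smoothness
condition for $\Lambda_p$.

Let $\eps>0$ be small. Remove from $X$ the sets $\{h_i<\eps\}$ and, in
each corner chart, the small ellipsoids $\{\langle
x,v_j\rangle<\eps\lambda_j\}$ for $1\le j\le l$. What remains is a
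compact set $X_\eps$ containing no singular point. Collapse each of its
boundary hypersurfaces along the corresponding circle action, and call
the result $Y$. Over the chart at $p$ this gives an open subset of the
smooth toric manifold with polygon $\eps\mathcal P_p$. Elsewhere it is a
symplectic cut with respect to a free circle action. So $Y$ is a closed
manifold with a symplectic form $\Omega$.

The boundary of $X_\eps$ becomes a union $D$ of connected embedded
symplectic surfaces, which meet transversely and positively. There is one
surface $D_i$ for each $B_i$, $1\le i\le s$. The remaining ones,
$D_{s+1},\dots,D_r$, are the spheres over the bounded edges of the
polygons. At each corner they form a chain with self-intersections
$-b_1,\dots,-b_l$, whose intersection matrix is negative definite. The
complement $Y\setminus D$ is the interior of $X_\eps$, and there
$\Omega=\omega$.

To each $D_i$ we attach the circle that fixes it, a function $h$, and
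two numbers:
$$
\begin{array}{llll}
h=h_i, & \eps_i=\eps, & w_i=1/m_i & \text{if }i\le s,\\[2pt]
h=\langle x,v_j\rangle, & \eps_i=\eps\lambda_j, & w_i=|v_j|
& \text{if $D_i$ lies over the bounded edge normal to $v_j$.}
\end{array}
$$
In both cases $h=\eps_i$ on $D_i$, and $w_i$ is rational with
$0<w_i\le1$, by \eqref{equation:discrepancy}. We take $\eps$ so small
that all $\eps_i<\delta$.

The map $\beta$ is a composition of two maps, each of which alters only
the functions $x$ and $h_i$ and leaves the angular variables alone. The
first is supported near the corners with $l\ge1$. It pushes
$\eps\mathcal P_p$ onto the translated quadrant defined by the
inequalities with $j=0$ and $j=l+1$, along the rays from the vertex of
that quadrant, so that the bounded edges go to the vertex. The second
rescales the normal fibres of each $B_i$ so that $h_i$ becomes
$\chi(h_i)$. Here $\chi\colon[\eps,\infty)\to[0,\infty)$ is a
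homeomorphism equal to the identity on $[2\eps,\infty)$. Linear
interpolation of $x$ and the $h_i$ gives a homotopy from the composition
$X_\eps\to Y\to X$ to the inclusion.

By construction $\beta$ has degree one and identifies $X$ with the space
obtained from $Y$ by collapsing each chain of spheres to a point. In
particular $Y$ is connected. The union $Q$ of the chains has $H^1(Q)=0$
and a nondegenerate intersection matrix, so part
\eqref{part:cohomology} follows from the exact sequence of the pair
$(Y,Q)$.

\subsection{The Chern class and the symplectic class}

We evaluate both sides of \eqref{part:chern} and \eqref{part:form} on an
arbitrary integral homology class of $Y$. Represent it by a closed
oriented surface $\Sigma$ that meets $D$ transversely, at points lying on
only one $D_i$, and outside the corner charts when $i\le s$. After an
isotopy, $\Sigma$ is near each such point a small disc invariant under
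the circle attached to $D_i$.

Removing these discs leaves a surface $\Sigma_0\subset Y\setminus
D\subset X$ bounded by orbits. Cap off each boundary orbit $\gamma$ in
$X$ by a cone. Its apex is the base point in $B_i$ of the normal fibre
containing $\gamma$ if $i\le s$, and the corner if $i>s$. The homotopy
above shows that the resulting cycle $\Sigma'$ represents
$\beta_*[\Sigma]$. Thus $\Sigma$ and $\Sigma'$ differ only in their caps,
and all the caps are invariant. Below, $\pm$ is the sign of the
intersection point in question.

Since $-h$ is the moment map of the circle, the area of an invariant cap
is $\pm$ the difference between the values of $h$ on its boundary and at
its centre. This is $\pm(h(\gamma)-\eps_i)$ in $Y$ and $\pm h(\gamma)$ in
$X$. Hence
$$\int_\Sigma\Omega=\int_{\Sigma'}\omega-\sum_i\eps_i\,D_i\cdot\Sigma,$$
which proves \eqref{part:form}.

Trivialize the determinant of the tangent bundle invariantly along each
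$\gamma$. The relative Chern number of $\Sigma_0$ is the same in $X$ and
in $Y$. That of an invariant cap is $\pm$ the weight of the circle on the
determinant line at its centre. (In $X$ this is a rational number,
computed from a tensor power of $\det TX$ that is a genuine line bundle.)
In $Y$ the weight is $1$, because the circle fixes $D_i$ and rotates its
normal line once. In $X$ it is $w_i$. Hence
$$\langle c_1(Y),\Sigma\rangle=\langle c_1(X),\Sigma'\rangle
+\sum_i(1-w_i)\,D_i\cdot\Sigma,$$
which proves \eqref{part:chern} with $a_i=1-w_i$.

Finally, the numbers $w_i$ and $b_j$, and the way the $D_i$ meet the
chains, depend only on the complex isotropy representations of $X$. These
are constant along a path of symplectic forms, and so are the
orientations of $X$ and of the $B_i$. For $i\le s$ the class $D_i$ is
determined by its intersections with the chains together with the
identity $D_i\cdot\beta^*u=\langle u,[B_i]\rangle$ for $u\in H^2(X)$,
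where $[B_i]$ is the class of the underlying surface. This proves
\eqref{part:constant} and completes the proof of Proposition
\ref{proposition:resolution}.\qed

\section{The four-dimensional case}\label{section:four}

After recalling the structure of ruled four-manifolds, we show that their
Chern class cannot decompose as in Proposition
\ref{proposition:resolution}, with a positive first summand, unless the
base is a sphere. Theorem \ref{theorem:orbifold} follows by a passage to
the limit.

\subsection{Ruled manifolds}

Let $(Y,\Omega)$ be a closed connected symplectic four-manifold and put
$K=-c_1(Y)$. An \emph{exceptional sphere} is an embedded symplectic sphere
of square $-1$. We use the following results of McDuff \cite{Mc}, Liu
\cite{Liu} and Ohta and Ono \cite{OO}; see \cite{We} for an exposition.

\begin{theorem}\label{theorem:ruled}
\begin{enumerate}
\item\label{part:fibration}
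If $K\cdot[\Omega]<0$, then $Y$ is $\C P^2$ or is \emph{ruled}. The latter
means that $Y$ is a Lefschetz fibration over a closed oriented surface,
whose smooth fibres are symplectic spheres and whose singular fibres each
consist of two exceptional spheres meeting once.
\item\label{part:spheres}
For every compatible almost complex structure $J$, the class of an
embedded symplectic sphere of square $0$ or $-1$ is a sum of classes of
nonconstant $J$-holomorphic spheres.
\end{enumerate}
\end{theorem}

Suppose that $Y$ is ruled over a surface of genus $g$, with fibre class
$F$ and $k$ singular fibres. Then $Y$ is a $k$-fold blowup of a sphere
bundle, so
$$b_1=2g,\qquad b^+=1,\qquad K\cdot F=-2,\qquad K^2=8(1-g)-k.$$
If $g=0$, then $Y$ is rational. If $g\ge1$, then the products of classes
in $H^1(Y)$ span the line $\R F$. In each singular fibre select a
component of least area, and call the selected classes $E_1,\dots,E_k$.
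Thus
\begin{equation}\label{equation:half}
0<[\Omega]\cdot E_j\le\tfrac12[\Omega]\cdot F.
\end{equation}

The next lemma is modelled on a classical argument for the rationality of
log del Pezzo surfaces, in which one passes to a minimal model and finds
a negative horizontal curve. We replace the blowdown by an orthogonal
projection. The choice \eqref{equation:half} makes this possible.

\begin{lemma}\label{lemma:ruled}
Let $Y$ be ruled over a surface of genus $g$. Let $D_1,\dots,D_r$ be
closed connected embedded symplectic surfaces with $D_i\cdot D_j\ge0$ for
$i\ne j$. Suppose that
$$-K=P+\sum_ia_iD_i,\qquad0\le a_i<1,$$
where $P^2>0$ and $P$ pairs nonnegatively with $F$, with every $E_j$ and
with every $D_i$. Then $g=0$.
\end{lemma}

\begin{proof}
Assume that $g\ge1$. The orthogonal complement $W$ of the $E_j$ in
$H^2(Y)$ is the second cohomology of a sphere bundle. It has a basis
$S,F$ with $S^2=F^2=0$ and $S\cdot F=1$. Write $\bar u$ for the
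orthogonal projection of a class $u$ to $W$. Then
\begin{equation}\label{equation:projection}
\bar u\cdot\bar v=u\cdot v+\sum_j(u\cdot E_j)(v\cdot E_j).
\end{equation}
Since $K\cdot E_j=-1$, we have $\bar K^2=8(1-g)$, and so $-\bar
K=2S+(2-2g)F$. Write
$$\bar P=pS+qF,\qquad\bar D_i=d_iS+n_iF.$$
Here $p=P\cdot F\ge0$ and $2pq=\bar P^2\ge P^2>0$, so $q>0$.

\emph{Step} 1. \emph{If $d_i\ne0$, then $D_i$ has positive genus,
$d_i>0$, and $D_i\cdot E_j\ge0$ for all $j$.} Indeed $d_i=D_i\cdot F$ is
the degree of the projection of $D_i$ to the base, so $D_i$ is not a
sphere. Choose a compatible $J$ for which $D_i$ is holomorphic. No
nonconstant $J$-holomorphic sphere has its image in $D_i$. The claim now
follows from Theorem \ref{theorem:ruled}\eqref{part:spheres} and
positivity of intersections.

\emph{Step} 2. \emph{If $d_i=0$, then $n_i\ge0$.} In this case
$D_i=n_iF+\sum_je_jE_j$ with integers $e_j$. The number $n_i$ is also an
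integer, being the intersection of $D_i$ with the class of a section of
the sphere bundle. Put $e^+=\sum_j\max(e_j,0)$. The adjunction formula
gives
$$-2\le D_i^2+K\cdot D_i=-2n_i-\sum_je_j(e_j+1)\le-2n_i-2e^+,$$
that is, $e^+\le1-n_i$. By \eqref{equation:half},
$$0<[\Omega]\cdot D_i\le\bigl(n_i+\tfrac12e^+\bigr)[\Omega]\cdot F
\le\tfrac12(n_i+1)\,[\Omega]\cdot F.$$
So $n_i>-1$, as required.

\emph{Step} 3. Compare the coefficients of $F$ in $-\bar K=\bar
P+\sum_ia_i\bar D_i$. We get
$$q+\sum_ia_in_i=2-2g\le0.$$
Hence some $n_i$ is negative, say $n_1$. By Steps 1 and 2, $d_1>0$ and
$D_1$ has genus $g_1\ge1$. In particular $\bar D_1^2=2d_1n_1<0$.

By Step 1 and \eqref{equation:projection} we have $\bar P\cdot\bar
D_1\ge P\cdot D_1\ge0$. Likewise $\bar D_i\cdot\bar D_1\ge D_i\cdot
D_1\ge0$ if $i\ne1$ and $d_i\ne0$. If $d_i=0$, then $\bar D_i\cdot\bar
D_1=n_id_1\ge0$ by Step 2. Since $a_1<1$, it follows that
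$$-\bar K\cdot\bar D_1\ge a_1\bar D_1^2>\bar D_1^2 .$$
On the other hand \eqref{equation:projection} and adjunction give
$$\bar K\cdot\bar D_1+\bar D_1^2
=2g_1-2+\sum_j(D_1\cdot E_j)(D_1\cdot E_j-1)\ge0 .$$
This is a contradiction.
\end{proof}

\subsection{Rationality}

We need the following standard formula.

\begin{lemma}\label{lemma:todd}
A closed connected symplectic four-orbifold $X$ has
$2\Td(X)=1-b_1(X)+b^+(X)$.
\end{lemma}

\begin{proof}
A compatible almost complex structure gives isomorphisms of real
orbibundles $\Lambda^{0,0}\oplus\Lambda^{0,2}\cong\Lambda^0\oplus
\Lambda^+$ and $\Lambda^{0,1}\cong\Lambda^1$. Up to constant factors on
the summands they carry the symbol of the Dolbeault-Dirac operator to
that of $\dd+\dd^*\colon\Omega^0\oplus\Omega^+\to\Omega^1$. By Hodge
theory on $X$ the real index of the latter is $1+b^+-b_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:orbifold}]
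For each $t$ let $(Y_t,\Omega_t)$ be a resolution of $(X,\omega_t)$ with
$\delta=t$. By Proposition \ref{proposition:resolution} we may identify
all the spaces $H^2(Y_t)$ with one quadratic space $V$, in which the
classes
$$D_i,\qquad P=\beta^*c_1(X),\qquad K=-P-\sum_ia_iD_i$$
do not depend on $t$. Moreover $P^2>0$, and $[\Omega_t]\to P$ as $t\to0$.
The $D_i$ have positive area, so $P\cdot D_i\ge0$ and
$$K\cdot[\Omega_t]\le-P\cdot[\Omega_t]\longrightarrow-P^2<0 .$$
By Theorem \ref{theorem:ruled}, $Y_t$ is $\C P^2$ or ruled for all small
$t$. Its first Betti number is $b_1(X)$.

Suppose that $b_1(X)>0$. The fibre class $F$ of $Y_t$ is the only class
with $K\cdot F=-2$ on the line spanned by the products of elements of
$H^1(Y_t)=\beta^*H^1(X)$. As an element of $V$ it is therefore
independent of $t$, and $P\cdot F=\lim[\Omega_t]\cdot F\ge0$.

The classes $E_j$ may depend on $t$, but they lie in the fixed set
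$$\mathcal E=\{\,E\in V:E^2=-1,\ K\cdot E=-1,\ F\cdot E=0\,\}.$$
This set is compact. Indeed, the plane spanned by $K$ and $F$ is
nondegenerate and indefinite, so its orthogonal complement is negative
definite. The equations determine the component of $E$ in the plane and
the square of its component in the complement.

Let $\ell$ be a common denominator of the $a_i$. Then $\ell P$ is an
integral class on each $Y_t$. Choose $t$ so small that
$|(P-[\Omega_t])\cdot E|<1/\ell$ for all $E\in\mathcal E$. Then $P\cdot
E_j$ is a multiple of $1/\ell$ and is greater than $-1/\ell$, so it is
nonnegative. Lemma \ref{lemma:ruled} now shows that $b_1(Y_t)=0$, a
contradiction.

Hence $b_1(X)=0$ and $Y_t$ is rational for small $t$. In particular
$b^+(X)=1$, and $\Td(X)=1$ by Lemma \ref{lemma:todd}. As $Y_t$ is simply
connected, $\beta$ lifts to the universal cover of $X$. The lift is
constant on the fibres of $\beta$, which are connected, so it descends to
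a section of the cover. Thus $X$ is simply connected.
\end{proof}

\section{The general case}\label{section:general}

We now return to $M$. Invariance of the Todd genus is used twice: first
to pass from the anticanonical level up to $M$, and then to pass from $M$
down to all other levels.

\subsection{Fundamental group and Todd genus}\label{subsection:proofmain}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Multiplying $M$ by a monotone two-sphere with trivial action raises the
complexity by one and changes neither $\pi_1$ nor $\Td$. So we may assume
that $c=2$. The orbifold $X=M_{\kappa+t\nu}$ of Theorem
\ref{theorem:level} satisfies the hypotheses of Theorem
\ref{theorem:orbifold}. It is therefore simply connected with Todd genus
one. By Theorem \ref{theorem:invariance} the same holds for $M$, and then
for every $M_\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:cohomogeneity}]
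The orbit space of the dense open set $G\times^{G_\sigma}N$ is $N/A$, so
the cohomogeneity is $\dim N-\dim A=2c+\dim A$. If $c\le2$, Theorem
\ref{theorem:main} applies. Otherwise $c=3$ and $A$ is trivial. By Lemma
\ref{lemma:connection}, $\Delta=\{\kappa\}$ and $N=\Phi\inv(\kappa)$ is a
monotone six-manifold. The group $G_\sigma$ acts trivially on $N$, so
$M=G\kappa\times N$. The form $\omega$ is the product form, since it is
invariant and the orbits are symplectically orthogonal to $N$.

For the last assertion, suppose that the principal orbits of an effective
action have dimension at most one. Then the principal stabilizer is
normal, hence trivial, and $\dim G\le1$. So if $\dim G\ge2$ and $\dim
M=8$, the cohomogeneity is at most six.
\end{proof}

\subsection{Torus actions}\label{subsection:prooftorus}

In the setting of Theorem \ref{theorem:torus} we have $N=M$, $\kappa=0$
and $\Psi=\Phi$. For a regular value $\mu$ let $\omega_\mu$ be the reduced
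form and put $f(\mu)=[\omega_\mu]^2=2\operatorname{vol}M_\mu$.

We use the following facts, which hold for every effective Hamiltonian
torus action on a closed connected manifold. The Duistermaat-Heckman
function is continuous and positive on $\inter\Delta$. The critical values
lie in finitely many hyperplanes. When a line crosses one of them
transversely in $\inter\Delta$, away from finitely many affine subspaces of
codimension two, the derivative of the function along the line cannot jump
upwards. The last fact is Graham's consequence \cite{Gr} of the
wall-crossing formula of Guillemin, Lerman and Sternberg \cite{GLS}. The
idea of combining it with the condition $b^+=1$ is due to Lin \cite{Lin}.

\begin{proof}[Proof of Theorem \ref{theorem:torus}]
\eqref{part:concave} By Theorem \ref{theorem:main} every regular quotient
has $b_1=0$ and $\Td=1$. By Lemma \ref{lemma:todd} it has $b^+=1$. The
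function $u\mapsto(u^2)^{1/2}$ is therefore concave on each component of
the cone $\{u^2>0\}$ in $H^2(M_\mu)$. By Lemma \ref{lemma:chern} the class
$[\omega_\mu]$ is locally an affine function of $\mu$. Hence $\sqrt f$ is
locally concave on the set of regular values in $\Delta$. By the facts
just quoted it is concave on generic segments in $\inter\Delta$, and by
continuity on all segments.

\eqref{part:rational} Let $\mu\in\Delta$ be a regular value. Both $\mu$
and $0$ lie in $\inter\Delta$, so $\gamma(t)=f(t\mu)^{1/2}$ is positive
and concave on a neighbourhood of $[0,1]$. For $t$ near $1$, Lemma
\ref{lemma:chern} gives
$[\omega_{t\mu}]=c_1(M_\mu)-t\langle\mu,e\rangle$. Differentiating
$\gamma^2$ we get
$\gamma(1)\gamma'(1)=-\langle\mu,e\rangle\cdot[\omega_\mu]$. Hence, by
concavity,
$$c_1(M_\mu)\cdot[\omega_\mu]=\gamma(1)\bigl(\gamma(1)-\gamma'(1)\bigr)
\ge\gamma(1)\gamma(0)>0 .$$
Let $(Y,\Omega)$ be a resolution of $M_\mu$. By Proposition
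\ref{proposition:resolution},
$K\cdot[\Omega]\le-\beta^*c_1(M_\mu)\cdot[\Omega]$, and this is negative
if $\delta$ is small. Since $b_1(Y)=0$, Theorem \ref{theorem:ruled} shows
that $Y$ is rational.

\eqref{part:fixed} The normal weights along a component $C$ of $M^T$
generate the weight lattice, which has rank $n-2$. So $\dim C\le4$. If
$\dim C=4$, they form a basis. Then $C$ is a component of a fibre of
$\Phi$ by \eqref{equation:model}, and hence a whole fibre. The nearby
nonempty regular fibres lie in a tubular neighbourhood of $C$ and are
principal $T$-bundles over $C$. Thus $C$ is diffeomorphic to a smooth
regular quotient, which is rational by \eqref{part:rational}.

\eqref{part:torsion} By \eqref{part:fixed} the homology of $M^T$ is
torsion free. A generic component of $\Phi$ is a Morse-Bott function with
critical set $M^T$ and complex negative normal bundles, and it is perfect
over $\Q$ \cite{Ki1}. For each prime $p$ the Morse inequalities give
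$$\dim H_*(M;\mathbb F_p)\le\dim H_*(M^T;\mathbb F_p)
=\dim H_*(M^T;\Q)=\dim H_*(M;\Q).$$
By the universal coefficient theorem $H_*(M;\Z)$ has no $p$-torsion.
\end{proof}

\appendix

\section{Notation}\label{section:notation}

\begin{tabbing}
\indent\= $(Y,\Omega)$; $\beta$; $D_i$\qquad\= \kill
\> $\Phi$; $\Delta$; $M_\mu$ \> moment map \eqref{equation:kostant};
moment polytope; quotient at $\mu$\\
\> $\sigma$; $N$ \> principal wall; principal cross-section\\
\> $A$; $c$ \> torus acting effectively on $N$; complexity\\
\> $\kappa$; $\Psi$ \> anticanonical level; the map $\Phi|_N-\kappa$\\
\> $\Td$ \> Todd genus\\
\> $X$; $B_i$ \> toral orbifold; its surfaces of singular points\\
\> $(Y,\Omega)$; $\beta$; $D_i$ \> resolution; map to $X$; surfaces
created by cutting\\
\> $K$; $P$ \> the classes $-c_1(Y)$ and $\beta^*c_1(X)$\\
\> $F$; $E_j$ \> fibre class; smaller components of the singular fibres
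\end{tabbing}

\end{document}
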